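\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Adel}{\mathbb{A}}
\newcommand*{\ICL}{\mathcal{C}}
\newcommand*{\Sch}{\mathcal{S}}
\newcommand*{\Test}{\mathcal{D}}
\newcommand*{\Hilm}{\mathcal{H}}
\newcommand*{\Hol}{\mathcal{A}}
\newcommand*{\Mer}{\mathcal{B}}
\newcommand*{\Int}{\mathcal{O}}
\newcommand*{\Fourier}{\mathfrak{F}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\inv}{^\times}
\newcommand*{\out}{{><}}
\newcommand*{\ima}{\mathrm{i}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\defeq}{\mathrel{:=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

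\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Cauchy integral for Meyer's representation]{A Cauchy integral
  for the global difference representation of the idele class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ralf Meyer has attached to a global field a summable virtual
  representation of its idele class group, whose spectrum is the
  divisor of the complete \(L\)-function and whose character is the
  Weil distribution.  We give a short proof of this theorem.  A Cauchy
  integral with a Gaussian factor defines an exact projection onto the
  range of the summation map.  Closedness of the range, summability and
  the character can be read off from its kernel.  The only arithmetic
  input is Tate's Thesis.
\end{abstract}

\maketitle
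\tableofcontents

\section{Introduction}

Consider an algebraic number field~\(K\) with adele ring~\(\Adel\) and
idele class group \(\ICL=\Adel\inv/K\inv\).  The complete Hecke
\(L\)-functions of~\(K\) form one meromorphic function~\(L\) on the
space~\(\Omega\) of quasi-characters of~\(\ICL\).  We write
\(\ord(\omega,L)\) for its order at~\(\omega\), counting poles
positively and zeros negatively.

Building on work of Alain Connes (\cite{Connes}), Ralf Meyer realizes
this divisor as a spectrum in~\cite{Meyer}.  We recall his
construction.  Ideles act on functions by
\(\lambda_yf(x)=f(y^{-1}x)\).  Let \(\Hilm_+\) be the Bruhat-Schwartz
space \(\Sch(\Adel)\) modulo the closed span of all
\(\lambda_a\Phi-\Phi\) with \(a\in K\inv\).  Given an interval~\(I\),
write \(f\in\Sch(\ICL)_I\) if \(f\cdot\abs{x}^c\) is a Bruhat-Schwartz
function on~\(\ICL\) for each \(c\in I\).  Put
\[
\Hilm_-\defeq\Sch(\ICL)_\R,\qquad
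\Sch(\ICL)_\out\defeq
\Sch(\ICL)_{(1,\infty)}\oplus\Sch(\ICL)_{(-\infty,0)}.
\]
Let \(\Sigma\Phi(x)=\sum_{a\in K\inv}\Phi(ax)\), let
\(Jf(x)=\abs{x}^{-1}f(x^{-1})\), and let~\(\Fourier\) be the Fourier
transform on~\(\Adel\).  The formulas
\(i_+\Phi=(\Sigma\Phi,J\Sigma\Fourier\Phi)\) and \(i_-f=(f,f)\) define
equivariant maps \(i_\pm\colon\Hilm_\pm\to\Sch(\ICL)_\out\).  The
\emph{global difference representation} is the formal difference
\(\pi=\pi_+\ominus\pi_-\) of the representations of~\(\ICL\) on
\[
\Hilm^0_\pm\defeq(i_+\Hilm_++i_-\Hilm_-)/i_\mp\Hilm_\mp.
\]

The main theorem of~\cite{Meyer} has four parts.  First, \(i_+\)
and~\(i_-\) are embeddings with closed range.  Secondly, \(\pi\) is
smooth and summable.  Thirdly, \(\mult(\omega,\pi)=\ord(\omega,L)\) for
all \(\omega\in\Omega\).  Finally, the character of~\(\pi\) satisfies
\begin{equation}\label{eq:main}
  \sum_{\omega\in\Omega}\mult(\omega,\pi)\hat f(\omega)
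  =\chi_\pi(f)
  =\sum_v\int'_{K_v\inv}\frac{f(x)\abs{x}}{\abs{1-x}}\,d\inv x
  -f(1)\ln D_K
\end{equation}
for all~\(f\) in the space \(\Test(\ICL)\) of smooth functions of
compact support.  The series on the left converges absolutely,
uniformly on bounded subsets of \(\Test(\ICL)\).  The right hand side
is the Weil distribution \(W(f)\); here \(D_K\) is the absolute value
of the discriminant, and the principal values are recalled in
Section~\ref{sec:Weil}.  We prove all these assertions in Theorems
\ref{the:sections}, \ref{the:summable}, \ref{the:spectrum}
and~\ref{the:Weil}.  Section~\ref{sec:function_fields} treats global
function fields.

The argument in~\cite{Meyer} computes~\(\Hilm_+\) by means of derived
tensor products over weighted Schwartz algebras.  For each large finite
set of places~\(S\), it then constructs an approximate projection onto
\(i_+\Hilm_+\) and compares it with a projection onto \(i_-\Hilm_-\).
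The defect of the approximate projection is controlled by an
\(S\)-local trace formula.  Grothendieck's theory of operators of
order~\(0\) is needed to pass to subquotients and to sum eigenvalues.
Meyer gives a shorter version for \(K=\Q\) in~\cite{Meyer:zeta}.  It
still uses an approximate projection, and he notes that it meets
problems if there are several infinite places.  The cohomological
reformulation in~\cite{CCM} builds on the analysis of~\cite{Meyer}.

We keep Meyer's idea of comparing two projections, but we make both of
them exact.  On each component of~\(\Omega\), which is a complex plane,
they are
\begin{equation}\label{eq:projections}
  \begin{aligned}
    P_-F(s)&=\frac1{2\pi\ima}\oint F(z)\,
    \frac{e^{(s-z)^2}}{z-s}\,dz,\\
    P_+F(s)&=\frac1{2\pi\ima}\oint F(z)\,\frac{L(s)}{L(z)}\,
    \frac{e^{(s-z)^2}}{z-s}\,dz.
  \end{aligned}
\end{equation}
Here \(-1<\RE s<2\), and the path goes up the line \(\RE z=2\) and down
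the line \(\RE z=-1\).  The poles cancel in \(P_+-P_-\), whose kernel
takes the value \(-L'/L\) on the diagonal.  This gives summability and
the character at once.  The one point that requires work is
that~\(P_+\) takes values in \(i_+\Hilm_+\).  It comes down to an
estimate for Gaussians on \(\R\) and~\(\C\)
(Lemma~\ref{lem:local_estimate}).  Thus homological algebra,
\(S\)-local trace formulas and operators of order~\(0\) all disappear
from the proof.  We also find that \(i_+\Hilm_+\) is complemented,
which settles a question left open in~\cite{Meyer:zeta}.  On the other
hand, we use~\(L\) from the start, which Meyer deliberately avoids, and
we say nothing about the higher homology of \(K\inv\) with
coefficients in \(\Sch(\Adel)\).

Several ingredients are borrowed.  The kernel of \(P_+-P_-\) is that of
Hermite's interpolation formula (\cite{Hermite}), with a customary
convergence factor.  The contour integral for the character is the one
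from which Andr\'e Weil derives his Explicit Formula
(\cite{Weil:explicit}).  We evaluate it in full, following
Jean-Fran\c{c}ois Burnol (\cite{Burnol}, see also~\cite{Haran}) for the
local terms.  For \(K=\Q\), eigenvectors of~\(\pi_-\) and their
multiplicities are studied in \cite{Li,GLWX}, and the quotient by the
closure of the range of~\(\Sigma\) is described by jets at the zeros in
\cite[Chapter~4]{CM}.  The local analogue of our description of the
range is well known, see \cite[Section~2.1]{Sakellaridis}.  None of
these results, and no lemma of~\cite{Meyer}, is assumed below.

\section{Function spaces and zeta integrals}

This section fixes the terminology and translates the construction into
the language of holomorphic functions on~\(\Omega\).

\subsection{Summable representations}

Let \(U=\prod_{v\nmid\infty}\Int_v\inv\).  Each of our spaces is the
direct sum of its isotypic parts for the characters~\(\eta\) of~\(U\).
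A bounded subset involves only finitely many of them, and all the maps
above respect this decomposition.  Hence it suffices to treat one
part at a time.  \emph{From now on we fix~\(\eta\), replace all spaces
by their \(\eta\)-isotypic parts, and replace~\(\Omega\) by
\(\{\omega\mid\omega|_U=\eta\}\).}  Then \(\Sch(\ICL)_I\) is a nuclear
Fr\'echet space, and so is~\(\Hilm_+\) (see
Section~\ref{sec:coinvariants}).  For such spaces, bounded linear maps
are continuous and bounded sets lift along quotient maps.  So the
bornological language of~\cite{Meyer} may be replaced by the
topological one.

Let~\(V\) be a nuclear Fr\'echet space.  A closed bounded disk
\(D\subseteq V\) and a weakly closed equicontinuous disk
\(D'\subseteq V'\) are the unit balls of Banach spaces \(V_D\)
and~\(V'_{D'}\).  A set of operators on~\(V\) is \emph{uniformly
nuclear} if it comes from a bounded subset of some completed projective
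tensor product \(V_D\mathbin{\hat\otimes}V'_{D'}\).  The pairing of
\(V\) with~\(V'\) defines the trace.  It depends only on the operator
because~\(V\) has the approximation property (\cite{Grothendieck}).
Composition with a continuous linear map~\(S\) preserves uniform
nuclearity, and \(\tr ST=\tr TS\) for nuclear~\(T\).

A representation~\(\sigma\) of~\(\ICL\) on~\(V\) is \emph{summable} if
the operators \(\sigma(f)=\int f(y)\sigma_y\,d\inv y\) are uniformly
nuclear for~\(f\) in any bounded subset of \(\Test(\ICL)\).  Its
character is \(\chi_\sigma(f)=\tr\sigma(f)\).  The multiplicity
\(\mult(\omega,\sigma)\) is the supremum of the dimensions of the
finite dimensional subrepresentations whose composition factors all
equal~\(\omega\).  For virtual representations we take differences.

\subsection{The Fourier-Laplace transform}

Let \(u_t\) be the idele with components \(e^{t/[K:\Q]}\) at the
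infinite places and~\(1\) elsewhere.  Then \(\abs{u_t}=e^t\) and
\(\ICL=\ICL^1\times\{u_t\mid t\in\R\}\) with a compact
group~\(\ICL^1\).  The Haar measure on~\(\ICL\) is the probability
measure on~\(\ICL^1\) times~\(dt\); together with the counting measure
on \(K\inv\), it fixes a Haar measure on \(\Adel\inv\).  Each
\(\omega\in\Omega\) is uniquely of the form
\((\chi,s)\defeq\chi\abs{x}^s\) with \(s\in\C\) and a
character~\(\chi\) that is trivial on all~\(u_t\).
Let~\(\Omega_\chi\) be the component of~\(\chi\).  We put
\(\RE\omega=\RE s\) and \(\omega^*=\abs{x}\omega^{-1}\).  A prime on a
function denotes \(d/ds\), and
\[
\int_{(c)}B(\omega)\,d\omega\defeq
\sum_\chi\frac1{2\pi\ima}\int_{c-\ima\infty}^{c+\ima\infty}
B(\chi,z)\,dz,
\qquad
\oint\defeq\int_{(2)}-\int_{(-1)}.
\]

Let~\(v\) be an infinite place and \(n_v=[K_v:\R]\).  The local
component~\(\omega_v\) satisfies
\[
\mu_v(x)\,\omega_v(x)=(x\bar x)^{w_v},\qquad
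\RE w_v=(m_v+n_v\RE\omega)/2,
\]
for a unique \(w_v\in\C\) and a unique monomial \(\mu_v=x^{m_v}\) or
\(\bar x^{m_v}\), where \(m_v\ge0\), and \(m_v\le1\) if~\(v\) is real.
Twisting~\(\omega\) by~\(\abs{x}^s\) adds \(n_vs/2\) to~\(w_v\).  Let
\[
\norm\omega\defeq2+\sum_{v\mid\infty}(m_v+\abs{w_v}).
\]
This measures the derivative of~\(\omega\) on \(\ICL/\ker\eta\), which
is the product of~\(\R\) and a compact Abelian Lie group.  Hence
\(\int_{(c)}\norm\omega^{-N}\abs{d\omega}<\infty\) for large~\(N\).

Let \(I\subseteq\R\) be open.  A function from \(\{\RE\omega\in I\}\)
to a Fr\'echet space is called \emph{moderate} if, for \(\RE\omega\) in
any compact subset of~\(I\), each of its continuous seminorms is
\(O(\norm\omega^N)\) for some~\(N\).  It is \emph{rapidly decreasing}
if this holds for all \(N\in\Z\).  Let~\(\Hol_I\) be the Fr\'echet
space of rapidly decreasing holomorphic functions
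\(\{\RE\omega\in I\}\to\C\).

For an open interval~\(I\), the transform
\(\hat f(\omega)=\int f(x)\omega(x)\,d\inv x\) is an isomorphism
\(\Sch(\ICL)_I\cong\Hol_I\).  Indeed, integration by parts gives the
rapid decrease of~\(\hat f\).  Conversely, the inversion integral
\begin{equation}\label{eq:inversion}
  f(x)=\int_{(c)}\hat f(\omega)\omega(x)^{-1}\,d\omega
\end{equation}
is independent of \(c\in I\) and shows that all invariant derivatives
of~\(f\) are \(O(\abs{x}^{-c})\) for all \(c\in I\).  Thus we may
identify
\[
\Hilm_-=\Hol\defeq\Hol_\R,\qquad
\Sch(\ICL)_\out=\Hol_\out\defeq\Hol_{\R\setminus[0,1]}.
\]
Now \(i_-\) is restriction, \(\lambda_y\) multiplies by \(\omega(y)\),
and \(\lambda(f)\) multiplies by~\(\hat f\).  The topology of~\(\Hol\)
is given by the norms
\(\norm F_N=\sup_{\abs{\RE\omega}\le N}\norm\omega^N\abs{F(\omega)}\).

To allow for poles, let \(\theta(\chi,s)=s(s-1)\) if \(\chi=1\) and
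\(\theta(\chi,s)=1\) otherwise.  Let \(\Mer\defeq\theta^{-1}\Hol\),
with the norms \(\norm{\theta F}_N\).  There are continuous inclusions
\(\Hol\subseteq\Mer\subseteq\Hol_\out\).

\subsection{Results from Tate's Thesis}

We quote the following facts from~\cite{Tate:thesis}, see also
\cite[Section~3]{Tate:background}.  Fourier transforms are taken with
respect to the standard character \(\psi=\prod\psi_v\) of \(\Adel/K\)
and self-dual measures.  The standard functions and local factors for
\(\omega\in\Omega_\chi\) are
\[
\begin{array}{lll}
  \Phi_v=1_{\Int_v},&L_v(\omega)=(1-\omega_v(\varpi_v))^{-1}
  &\text{if \(v\) is finite, \(\omega_v\) unramified,}\\[2pt]
  \Phi_v=\eta^{-1}1_{\Int_v\inv},&L_v(\omega)=1
  &\text{if \(v\) is finite, \(\omega_v\) ramified,}\\[2pt]
  \Phi_v=\mu_ve^{-n_v\pi x\bar x},
  &L_v(\omega)=(n_v\pi)^{-w_v}\Gamma(w_v)
  &\text{if \(v\) is infinite.}
\end{array}
\]
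Here \(\varpi_v\) is a uniformizer.  For \(\RE\omega>1\), the product
\(L=\prod L_v\) and the integral
\(Z\Phi(\omega)=\int_{\Adel\inv}\Phi(x)\omega(x)\,d\inv x\) converge
absolutely.  For a suitable constant \(c_K>0\), the function
\(\Phi_\chi\defeq c_K\bigotimes_v\Phi_v\) satisfies \(Z\Phi_\chi=L\)
on~\(\Omega_\chi\).  The formula
\begin{equation}\label{eq:Tate}
  Z\Phi(\omega)=
  \int_{\abs x\ge1}(\Phi\cdot\omega+\Fourier\Phi\cdot\omega^*)\,d\inv x
  +\delta_{\chi,1}\Bigl(\frac{\Fourier\Phi(0)}{s-1}
  -\frac{\Phi(0)}s\Bigr)
\end{equation}
continues \(Z\Phi\) to all \(\omega=(\chi,s)\), and
\(Z\Phi(\omega)=Z\Fourier\Phi(\omega^*)\).

The local integrals
\(Z_v\varphi(\nu)=\int_{K_v\inv}\varphi(x)\nu(x)\,d\inv x\) of
\(\varphi\in\Sch(K_v)\) satisfy
\begin{equation}\label{eq:local_functional}
  Z_v\Fourier\varphi(\nu^*)=\gamma_v(\nu)Z_v\varphi(\nu),\qquad
  \gamma_v(\nu)=\varepsilon_v(\nu)L_v(\nu^*)/L_v(\nu),
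\end{equation}
for \(0<\RE\nu<1\).  We have \(\abs{\varepsilon_v}=\abs{\gamma_v}=1\)
for \(\RE\nu=1/2\), and
\(\varepsilon_v(\omega\abs x^s)=Q_v^{-s}\varepsilon_v(\omega)\), where
\(Q_v>0\) depends only on~\(\eta\) and~\(v\).  (We write
\(\varepsilon_v(\omega)\) for \(\varepsilon_v(\omega_v)\), and so on.)
Almost all~\(\varepsilon_v\) are~\(1\) on~\(\Omega\), and
\begin{equation}\label{eq:functional}
  L(\omega)=L(\omega^*)\prod_v\varepsilon_v(\omega).
\end{equation}
It follows that all zeros of~\(L\) satisfy \(0\le\RE\omega\le1\).  Its
poles are exactly the zeros of~\(\theta\), and they are simple.

\subsection{The coinvariant space}\label{sec:coinvariants}

At a finite place, the translates \(\lambda_{\varpi_v}^k\Phi_v\),
\(k\in\Z\), form a basis of the isotypic part of \(\Sch(K_v)\).  In the
unramified case they are the characteristic functions of the balls
around~\(0\); in the ramified case, isotypic functions vanish at~\(0\)
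and hence near~\(0\).  Let
\(\Phi_{\mathrm f}=\bigotimes_{v\nmid\infty}\Phi_v\) and
\(K_\infty=\prod_{v\mid\infty}K_v\).  Then \(\Sch(\Adel)\) is the
direct sum of translates of \(\Sch(K_\infty)\otimes\Phi_{\mathrm f}\),
one for each fractional ideal.  The group \(K\inv\) permutes the
summands with finitely many orbits.  So~\(\Hilm_+\) is a Hausdorff
quotient of a finite sum of copies of \(\Sch(K_\infty)\), hence a
nuclear Fr\'echet space, and~\(\ICL\) acts continuously on it.

Let~\(V\) be \(\Hilm_+\) or~\(\Hilm_-\).  For each continuous
seminorm~\(\rho\) on~\(V\) there are another one~\(\tilde\rho\) and
\(c\ge0\) with
\begin{equation}\label{eq:growth}
  \rho(\lambda_{yu_t}\xi)\le e^{c\abs t}\tilde\rho(\xi)
  \qquad\text{for \(y\in\ICL^1\), \(t\in\R\), \(\xi\in V\).}
\end{equation}
This is because~\(\ICL^1\) is compact and~\(\lambda_{u_t}\) obeys such
bounds on \(\Sch(K_\infty)\) and on~\(\Hol\).  Therefore, the
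projections \(E_\chi=\int_{\ICL^1}\chi(y)^{-1}\lambda_y\,dy\) are
equicontinuous, and \(a*\xi=\int a(y)\lambda_y\xi\,d\inv y\) defines a
continuous bilinear map \(\Hilm_-\times V\to V\).

\begin{lemma}\label{lem:Z}
  The zeta integral is a continuous equivariant map
  \(Z\colon\Hilm_+\to\Mer\).  As a map to~\(\Hol_\out\) it is equal
  to~\(i_+\).  Moreover, \(i_+\Hilm_++i_-\Hilm_-=\Mer\).
\end{lemma}

\begin{proof}
  For \(\abs{\RE\omega}\le N\), Equation~\eqref{eq:Tate} bounds
  \(\norm\omega^{-2}\abs{\theta Z\Phi(\omega)}\) by a continuous
  seminorm of~\(\Phi\).  Invariant differential operators on
  \(K_\infty\inv\) act continuously on \(\Sch(\Adel)\) and multiply
  \(Z\Phi(\omega)\) by arbitrary polynomials in the derivative
  of~\(\omega\).  Hence \(\norm{\theta Z\Phi}_N\) is a continuous
  seminorm as well.  Being equivariant, \(Z\) descends to~\(\Hilm_+\).
  The transform of \(\Sigma\Phi\) is \(Z\Phi(\omega)\) for
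  \(\RE\omega>1\), and that of \(J\Sigma\Fourier\Phi\) is
  \(Z\Fourier\Phi(\omega^*)=Z\Phi(\omega)\) for \(\RE\omega<0\).  Thus
  \(Z=i_+\).  If \(\eta\ne1\), then \(\Mer=\Hol\).  If \(\eta=1\), the
  two residues in~\eqref{eq:Tate} can be prescribed freely.  This gives
  the last assertion.
\end{proof}

Let \(\xi_\chi\defeq E_\chi[\Phi_\chi]\in\Hilm_+\).  The function
\(Z\xi_\chi\) is~\(L\) on~\(\Omega_\chi\) and zero elsewhere.

\begin{lemma}\label{lem:dense}
  The subspaces \(\Hilm_-*\xi_\chi\) span a dense subspace
  of~\(\Hilm_+\).
\end{lemma}

\begin{proof}
  Consider the functions
  \(\Phi_{\mathrm f}\otimes\bigotimes_{v\mid\infty}
  \mu_ve^{-n_v\pi x\bar x}\) for all choices of monomials~\(\mu_v\) as
  above.  Differentiating their dilates inserts arbitrary powers
  of~\(x\bar x\) at each place, so we obtain all polynomials times the
  Gaussian.  These are dense in \(\Sch(K_\infty)\) by Hermite
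  expansion.  Hence the translates of our functions span a dense
  subspace of~\(\Hilm_+\).  The functions transform by distinct
  characters of the maximal compact subgroup of \(K_\infty\inv\),
  so~\(E_\chi\) annihilates all but the one proportional
  to~\(\Phi_\chi\).  Thus \(E_\chi\Hilm_+\) is the closed span of the
  translates of~\(\xi_\chi\), which lie in the closure of
  \(\Hilm_-*\xi_\chi\).  Finally, \(\sum_\chi E_\chi\Hilm_+\) is dense
  because~\(\ICL^1\) is compact.
\end{proof}

\section{Two projections}

We lift the kernels in~\eqref{eq:projections} to \(\Hilm_-\)
and~\(\Hilm_+\).  First we deal with their numerators, then with the
denominator \(z-s\).

For \(\omega=(\chi,z)\), define \(G_\omega\in\Hol\) by
\(G_\omega(\chi,s)=e^{(s-z)^2}\), and by zero on the other components.
As a function on~\(\ICL\) this is \(g(\ln\abs x)\omega(x)^{-1}\),
where~\(g\) is the centered Gaussian density of variance~\(2\).  Since
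\(\norm{(\chi,s)}\le\norm\omega+[K:\Q]\abs{s-z}\), the map
\(\omega\mapsto G_\omega\) is moderate; it is also holomorphic.  For
\(\RE\omega\notin[0,1]\), let
\[
\Xi_\omega\defeq L(\omega)^{-1}\,G_\omega*\xi_\chi\in\Hilm_+,
\qquad\text{so that}\qquad
Z\Xi_\omega=G_\omega\cdot L/L(\omega).
\]

\subsection{An estimate at the infinite places}

The factor \(L(\omega)^{-1}\) grows exponentially on vertical lines.
We must see that this is compensated by cancellation in
\(G_\omega*\xi_\chi\), uniformly in~\(\chi\).  Let
\(\kappa=\sum_{v\mid\infty}n_v^2/16\).  Fix an infinite place~\(v\),
omit it from \(\mu_v,m_v,w_v\), and put
\begin{gather*}
  \alpha=n_v\pi,\qquad b=1+m/2+\ima\IM w,\qquad
  M_v(\omega)=\abs{(b/\alpha)^be^{-b}},\\
  \Psi_v(\omega)(x)=\mu(x)\int_0^\infty
  e^{-\kappa\ln^2a}\,a^w\,e^{-\alpha ax\bar x}\,\frac{da}a.
\end{gather*}
Logarithms and powers have their principal values.  Notice that \(b\)
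and~\(M_v\) do not change if we twist~\(\omega\) by a real power
of~\(\abs x\), and that \(w-b=\frac12n_v\RE\omega-1\) is real and
bounded on vertical strips.

\begin{lemma}\label{lem:local_estimate}
  The functions \(\Psi_v/M_v\colon\Omega\to\Sch(K_v)\) and
  \(M_v/L_v\colon\Omega\to\C\) are moderate.
\end{lemma}

\begin{proof}
  Stirling's formula gives
  \(1/\Gamma(w)=O(\abs{b^{1/2-w}e^b})\) for \(\RE b\ge1\) and bounded
  \(w-b\).  Hence \(M_v/L_v=O(\abs b^{1/2-(w-b)})\).

  Next we claim that \(\Theta(x)=\mu(x)e^{b(1-x\bar x)}\) is a moderate
  function of~\(\omega\) with values in \(\Sch(K_v)\).  Write
  \(y=x\bar x\).  Up to a constant depending on~\(k\), the derivatives
  of~\(\Theta\) of order~\(k\) are bounded by
  \[
  \norm\omega^k(1+y)^k\sum_{j=0}^{\min(k,m)}
  y^{(m-j)/2}e^{(1+m/2)(1-y)}.
  \]
  As \(ye^{1-y}\le1\), the \(j\)th summand is at most
  \(e^{(1+j/2)(1-y)}\), whatever~\(m\) is.  This proves the claim.

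  The integrand of~\(\Psi_v\) is holomorphic for \(\RE a>0\).  In this
  half-plane it decays faster than any power of~\(\abs a\) at \(0\)
  and~\(\infty\).  So we may rotate the path to \(a=br/\alpha\),
  \(r>0\), and get
  \[
  \Psi_v(\omega)(x)=(b/\alpha)^we^{-b}\int_0^\infty
  e^{-\kappa\ln^2(br/\alpha)}\,r^{w-m/2}\,\Theta(\sqrt r\,x)\,
  \frac{dr}r.
  \]
  The factor in front has modulus \(M_v\abs{b/\alpha}^{w-b}\).  On a
  vertical strip, \(\RE w-m/2\) is bounded, so any given seminorm of
  \(r^{w-m/2}\Theta(\sqrt r\,x)\) is
  \(O(\norm\omega^N(r^c+r^{-c}))\) for some \(N\) and \(c\ge0\).
  Finally,
  \[
  \int_0^\infty\bigl|e^{-\kappa\ln^2(br/\alpha)}\bigr|\,r^{\pm c}\,
  \frac{dr}r
  \le e^{\kappa\pi^2/4}\int_0^\infty
  e^{-\kappa\ln^2(\abs br/\alpha)}\,r^{\pm c}\,\frac{dr}r
  =O(\abs b^c).\qedhere
  \]
\end{proof}

\begin{proposition}\label{pro:moderate}
  The map \(\omega\mapsto\Xi_\omega\) is holomorphic and moderate for
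  \(\RE\omega\notin[0,1]\).
\end{proposition}

\begin{proof}
  It is holomorphic because \(G_\omega\) and \(L(\omega)^{-1}\) are.
  With \(y=a^{-1/2}\in K_v\inv\), we have
  \[
  \Psi_v(\omega)=\int_0^\infty e^{-\kappa\ln^2a}\,
  \omega(y)^{-1}\lambda_y\Phi_v\,\frac{da}a.
  \]
  On \(E_\chi\Hilm_+\), the operator \(\omega(y)^{-1}\lambda_y\) equals
  \(e^{-zt}\lambda_{u_t}\) with \(t=\ln\abs y=-\frac12n_v\ln a\).  In
  the variable~\(t\), the weight \(e^{-\kappa\ln^2a}\) is a centered
  Gaussian of variance \(n_v^2/(8\kappa)\).  These variances add up
  to~\(2\), so the convolution of the weights is a multiple of~\(g\).
  Thus
  \[
  G_\omega*\xi_\chi=\int_\R g(t)e^{-zt}\lambda_{u_t}\xi_\chi\,dt
  =c\,E_\chi\Bigl[\Phi_{\mathrm f}\otimes
  \bigotimes_{v\mid\infty}\Psi_v(\omega)\Bigr]
  \]
  with a constant~\(c\) that depends only on~\(K\).  Let
  \(M=\prod_{v\mid\infty}M_v\).  Then
  \(G_\omega*\xi_\chi/M(\omega)\) is moderate by
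  Lemma~\ref{lem:local_estimate}.

  It remains to see that \(M/L\) is moderate.  For \(\RE\omega>1\), use
  Lemma~\ref{lem:local_estimate} and
  \(\prod_{v\nmid\infty}\abs{L_v(\omega)}^{-1}\le\zeta_K(\RE\omega)\).
  For \(\RE\omega<0\), let
  \(\tilde\omega=\overline{\omega^*}=\omega\abs x^{1-2\RE\omega}\).
  Then \(\RE\tilde\omega>1\), \(M(\omega)=M(\tilde\omega)\), and
  \(\abs{L(\omega)}=\abs{L(\tilde\omega)}\prod_vQ_v^{1/2-\RE\omega}\)
  by~\eqref{eq:functional}.  This reduces the second case to the first.
\end{proof}

\subsection{The Cauchy integral}

Division by \(z-s\) is a Laplace transform of the
group~\(\lambda_{u_t}\).  Accordingly, for a rapidly decreasing
holomorphic function \(B\colon\{\RE\omega\notin[0,1]\}\to\Hilm_\pm\) we
define
\[
I(B)\defeq
\int_0^\infty\lambda_{u_t}\int_{(2)}e^{-tz}B(\omega)\,d\omega\,dt
+\int_{-\infty}^0\lambda_{u_t}\int_{(-1)}e^{-tz}B(\omega)\,d\omega\,dt,
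\]
where \(\omega=(\chi,z)\).  Given \(\rho,\tilde\rho,c\) as
in~\eqref{eq:growth}, shift the inner integrals to \(\RE z=c+2\) and
\(\RE z=-c-1\).  The outer integrands are then seen to be
\(O(e^{-\abs t})\) in the seminorm~\(\rho\).  So the integrals converge
in~\(\Hilm_\pm\), and
\begin{equation}\label{eq:I_bound}
  \rho(I(B))\le\Bigl(\int_{(c+2)}+\int_{(-c-1)}\Bigr)
  \tilde\rho(B(\omega))\,\abs{d\omega}.
\end{equation}
For \(F\in\Hol_\out\), Proposition~\ref{pro:moderate} allows us to put
\[
p_-F\defeq I\bigl(\omega\mapsto F(\omega)G_\omega\bigr)\in\Hilm_-,
\qquad
p_+F\defeq I\bigl(\omega\mapsto F(\omega)\Xi_\omega\bigr)\in\Hilm_+.
\]

\begin{theorem}\label{the:sections}
  The maps \(p_\pm\colon\Sch(\ICL)_\out\to\Hilm_\pm\) are continuous
  and satisfy \(p_\pm i_\pm=\ID\).  Hence \(i_\pm\) are embeddings with
  closed, complemented range.  The projections
  \(P_\pm\defeq i_\pm p_\pm\) are given by~\eqref{eq:projections} on
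  each component of~\(\Omega\).
\end{theorem}

\begin{proof}
  Continuity follows from~\eqref{eq:I_bound}.  Map \(p_\pm F\)
  into~\(\Mer\) and evaluate at a point \((\chi,s)\) with
  \(-1<\RE s<2\) and \(\theta(\chi,s)\ne0\).  Then~\(\lambda_{u_t}\)
  becomes~\(e^{ts}\), and the double integrals converge absolutely.  We
  have \(\int_0^\infty e^{t(s-z)}dt=1/(z-s)\) for \(\RE z=2\) and
  \(\int_{-\infty}^0e^{t(s-z)}dt=-1/(z-s)\) for \(\RE z=-1\).  This
  yields~\eqref{eq:projections}.

  Cauchy's formula now shows \(P_-F=F\) for \(F\in\Hol\), that is,
  \(p_-i_-=\ID\).  By Lemma~\ref{lem:dense}, it suffices to check
  \(p_+i_+=\ID\) on vectors \(a*\xi_\chi\) with \(a\in\Hilm_-\).  We
  may assume \(a=E_\chi a\), so that \(i_+(a*\xi_\chi)=\hat aL\).
  Since~\(I\) commutes with the continuous equivariant map
  \(h\mapsto h*\xi_\chi\), we get
  \[
  p_+i_+(a*\xi_\chi)
  =I\bigl(\omega\mapsto\hat a(\omega)G_\omega*\xi_\chi\bigr)
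  =(p_-i_-a)*\xi_\chi=a*\xi_\chi.\qedhere
  \]
\end{proof}

\section{The global difference representation}

Multiplication by~\(\theta\) is an automorphism of~\(\Hol_\out\).
Hence Theorem~\ref{the:sections} shows that \(\Mer=\theta^{-1}\Hol\)
carries the subspace topology from~\(\Hol_\out\).  By
Lemma~\ref{lem:Z}, the spaces of \(\pi_+\) and~\(\pi_-\) are the
nuclear Fr\'echet spaces
\[
\Hilm^0_+=\Mer/\Hol,\qquad\Hilm^0_-=\Mer/Z\Hilm_+.
\]
We express the character as a contour integral and then evaluate this
integral in two ways.

\subsection{Summability}

\begin{theorem}\label{the:summable}
  The representations \(\pi_\pm\) are smooth and summable, and
  \begin{equation}\label{eq:character}
    \chi_\pi(f)=-\oint\hat f(\omega)\,\frac{L'}L(\omega)\,d\omega
    \qquad\text{for all \(f\in\Test(\ICL)\).}
  \end{equation}
\end{theorem}

\begin{proof}
  The Lie group \(\ICL/\ker\eta\) acts smoothly on
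  \(\Mer\cong\Sch(\ICL)_\R\) by translations, hence also on the
  quotients~\(\Hilm^0_\pm\).

  For \(\omega=(\chi,z)\) with \(\RE z\notin[0,1]\), the function
  \(Z\Xi_\omega-G_\omega\in\Mer\) is supported in~\(\Omega_\chi\) and
  vanishes at~\(\omega\).  Dividing it by \(z-s\), we obtain
  \(k_\omega\in\Mer\) with
  \[
  k_\omega(\chi,s)=\frac{e^{(s-z)^2}}{z-s}
  \Bigl(\frac{L(\chi,s)}{L(\chi,z)}-1\Bigr),
  \qquad k_\omega(\omega)=-\frac{L'}L(\omega).
  \]
  The maximum principle on the disk \(\abs{s-z}\le1\) bounds
  \(\norm{\theta k_\omega}_N\) by a constant times
  \(\norm{\theta(Z\Xi_\omega-G_\omega)}_{N+2}\).  So
  \(\omega\mapsto k_\omega\) is moderate.  Let
  \(\ev_\omega(F)=F(\omega)\).  Equation~\eqref{eq:projections} says
  that
  \begin{equation}\label{eq:rank_one}
    (P_+-P_-)\lambda(f)
    =\oint\hat f(\omega)\,k_\omega\otimes\ev_\omega\,d\omega
    \qquad\text{on~\(\Mer\).}
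  \end{equation}

  Choose~\(N\) such that \(\norm\omega^{-N}\) is integrable along the
  path.  Let~\(f\) vary in a bounded set and \(\RE\omega\) within
  distance \(1/2\) of \(\{-1,2\}\).  Then the vectors
  \(\norm\omega^N\hat f(\omega)k_\omega\) stay in a bounded disk
  \(D=\{F\mid\norm{\theta F}_j\le c_j\text{ for all }j\}\), and the
  functionals \(\ev_\omega\) stay in the polar~\(D'\) of
  \(\{F\mid\norm{\theta F}_3\le1\}\).  By Cauchy's estimates in~\(z\),
  the integrand of~\eqref{eq:rank_one} is continuous along the path as
  a function into the Banach space
  \(\Mer_D\mathbin{\hat\otimes}\Mer'_{D'}\).  Its norm is at most
  \(\norm\omega^{-N}\).  Hence the operators~\eqref{eq:rank_one} are
  uniformly nuclear, with trace
  \(\oint\hat f(\omega)k_\omega(\omega)\,d\omega\).  This is the right
  hand side of~\eqref{eq:character}.

  Let \(q_\pm\colon\Mer\to\Hilm^0_\pm\) be the quotient maps.  As
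  \(P_\mp\) projects onto \(\ker q_\pm\), we have
  \(\ID-P_\mp=j_\pm q_\pm\) with continuous linear sections~\(j_\pm\)
  of~\(q_\pm\).  Therefore,
  \[
  (P_+-P_-)\lambda(f)=j_+\pi_+(f)q_+-j_-\pi_-(f)q_-.
  \]
  The representation~\(\pi_+\) is summable because
  \(\dim\Hilm^0_+\le2\).  So the operators \(j_-\pi_-(f)q_-\) are
  uniformly nuclear, and composing with \(q_-\) and~\(j_-\) gives the
  same for \(\pi_-(f)\).  Since \(q_\pm j_\pm=\ID\), taking traces
  yields~\eqref{eq:character}.
\end{proof}

\subsection{Spectral analysis}

In order to close the path of integration, we need horizontal segments
that avoid the zeros.  We find them in the classical way, using
Landau's Lemma (\cite[Section~3.9, Lemma~\(\alpha\)]{Titchmarsh}):
if~\(h\) is holomorphic for \(\abs{s-z}\le16\) and satisfies
\(\abs{h(s)/h(z)}<e^A\) there, with \(A>1\), then
\begin{equation}\label{eq:Landau}
  \frac{h'}h(s)=\sum_\rho\frac1{s-\rho}+O(A)
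  \qquad\text{for \(\abs{s-z}\le4\).}
\end{equation}
The sum is over the zeros with \(\abs{\rho-z}\le8\), and it has
\(O(A)\) terms by Jensen's formula.

\begin{lemma}\label{lem:segments}
  The function~\(L\) has \(O(\ln\norm{(\chi,\ima t)})\) zeros
  \((\chi,s)\) with \(t\le\IM s\le t+1\), uniformly in \(\chi\)
  and~\(t\).  For fixed~\(\chi\) there are \(T_j\in[j,j+1]\),
  \(j\in\Z\), such that on the segments \([-1,2]+\ima T_j\) we have
  \[
  \int\Bigl|\frac{L'}L(\chi,s)\Bigr|\,\abs{ds}=O(\ln(2+\abs j)),
  \qquad\abs{L(\chi,s)}^{-1}\le e^{O(1+\abs j)}.
  \]
\end{lemma}

\begin{proof}
  Let \(z=2+\ima t\), \(\omega=(\chi,z)\) and \(h=\theta L\)
  on~\(\Omega_\chi\).  Since \(Z\Xi_\omega=G_\omega L/L(\omega)\) is
  moderate in~\(\Mer\), we may take \(A=O(\ln\norm\omega)\) above.
  This bounds the number of zeros.  Since \(1/\abs s\) is locally
  integrable in the plane, \eqref{eq:Landau} shows that the integral of
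  \(\abs{L'/L}\) over \([-1,2]+\ima[j,j+1]\) is \(O(\ln(2+\abs j))\).
  Hence a suitable height~\(T_j\) exists.  The lower bound for
  \(\abs L\) holds at \(2+\ima T_j\) by the Euler product and
  Stirling's formula, and it extends along the segment by integrating
  \(L'/L\).
\end{proof}

\begin{theorem}\label{the:spectrum}
  A function \(F\in\Mer\) lies in \(Z\Hilm_+\) if and only if \(F/L\)
  is holomorphic.  We have \(\mult(\omega,\pi)=\ord(\omega,L)\) for all
  \(\omega\in\Omega\); the poles occur in~\(\pi_+\) and the zeros
  in~\(\pi_-\).  Moreover,
  \[
  \chi_\pi(f)=\sum_{\omega\in\Omega}\mult(\omega,\pi)\hat f(\omega).
  \]
  The series converges absolutely, uniformly on bounded subsets of
  \(\Test(\ICL)\).
\end{theorem}

\begin{proof}
  If \(F=P_+F\), then~\eqref{eq:projections} shows that \(F/L\) is
  holomorphic for \(-1<\RE s<2\), and hence everywhere.  Conversely,
  let \(F/L\) be holomorphic.  Apply Cauchy's formula to
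  \(e^{(s-z)^2}F(\chi,z)/L(\chi,z)\) on the rectangle
  \([-1,2]+\ima[T_{-j},T_j]\).  The horizontal sides disappear for
  \(j\to\infty\) by Lemma~\ref{lem:segments} and the Gaussian decay.
  Thus \(F=P_+F\in Z\Hilm_+\).

  For a zero~\(\rho\) of~\(L\) of order~\(d\), let~\(V_\rho\) be the
  space of holomorphic germs at~\(\rho\) modulo those that vanish to
  order at least~\(d\).  It has dimension~\(d\), and all its
  composition factors equal~\(\rho\).  By the first part, taking germs
  is an injective equivariant map \(\Hilm^0_-\to\prod_\rho V_\rho\).
  Its range contains each~\(V_\rho\): if \(\rho=(\chi,s_0)\), then the
  functions \((s-s_0)^{-k}Z\xi_\chi\in\Mer\) with \(1\le k\le d\) are
  mapped to a basis of this factor.  A subrepresentation whose
  composition factors all equal~\(\omega\) projects to zero
  in~\(V_\rho\) for \(\rho\ne\omega\).  Hence \(\mult(\omega,\pi_-)\)
  is the order of vanishing of~\(L\) at~\(\omega\), and is~\(0\) away
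  from the zeros.  The residues identify \(\Mer/\Hol\) with the direct
  sum of the quasi-characters at which~\(L\) has a pole.  This gives
  \(\mult(\omega,\pi)=\ord(\omega,L)\).

  The bound on the number of zeros and the rapid decrease of~\(\hat f\)
  give the asserted convergence.  To identify the sum
  with~\eqref{eq:character}, apply the Residue Theorem to
  \(\hat f\,L'/L\) on the same rectangles and sum over~\(\chi\).
\end{proof}

\subsection{The Weil distribution}\label{sec:Weil}

Restricting \(f\in\Test(\ICL)\) along the proper map
\(K_v\inv\to\ICL\) gives \(f_v\in\Test(K_v\inv)\subseteq\Sch(K_v)\).
The principal value at~\(v\) in~\eqref{eq:main} is defined in
\cite{Connes,Meyer} by pairing \(f_v(1-x)\) with the Fourier transform
of \(-\ln\abs y\).  In other words, it is
\[
W_v(f,\psi_v)\defeq
-\Fourier^{-1}\bigl(\ln\abs y\cdot\Fourier f_v\bigr)(1),
\]
where the character~\(\psi_v\) that defines~\(\Fourier\) has to be
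replaced by a normalized one~\(\psi_v^0\).  This means that the
self-dual measure gives~\(\Int_v\) volume~\(1\) at a finite place, and
is \(dx\) on~\(\R\) and \(\abs{dx\wedge d\bar x}\) on~\(\C\).  We have
\(\psi_v(x)=\psi_v^0(\partial_vx)\) for an idele~\(\partial\) with
\(\abs\partial=1/D_K\) (\cite[Chapter~VII]{Weil:basic}).  The
substitution \(y\mapsto y/\partial_v\) shows
\(W_v(f,\psi_v)=W_v(f,\psi_v^0)+f(1)\ln\abs{\partial_v}\).  Hence the
right hand side of~\eqref{eq:main} is
\[
W(f)=\sum_vW_v(f,\psi_v).
\]

The following computation is Burnol's (\cite{Burnol}), carried out for
all~\(\chi\) at once.

\begin{lemma}\label{lem:local_term}
  For every place~\(v\), we have
  \(\displaystyle\int_{(1/2)}\hat f(\omega)\,
  \frac{\gamma_v'}{\gamma_v}(\omega)\,d\omega=W_v(f,\psi_v)\).
\end{lemma}

\begin{proof}
  The explicit local factors show that \(L_v'/L_v\) is holomorphic and
  moderate for \(\RE\omega>0\), so the integral converges absolutely.
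  Let \(d\nu\) be the measure on \(\{\RE\nu=1/2\}\) that
  inverts~\(Z_v\).  Push the finite measure \(\hat f(\omega)\,d\omega\)
  on \(\{\RE\omega=1/2\}\) forward along \(\omega\mapsto\omega_v\).
  By~\eqref{eq:inversion}, the result integrates \(\nu(x)^{-1}\) to
  \(f_v(x)\).  So does \(Z_vf_v(\nu)\,d\nu\), and therefore the two
  measures agree.  Thus our integral is that of the integrable function
  \(Z_vf_v\cdot\gamma_v'/\gamma_v\) against \(d\nu\).

  Write \(l(x)=\ln\abs x\) and \(h=\Fourier^{-1}(l\,\Fourier f_v)\).
  Since \(l\,\Fourier f_v\in L^1\cap L^2\), the function~\(h\) is
  continuous and belongs to \(L^2(K_v,dx)\).  By Plancherel's Theorem,
  \eqref{eq:local_functional} extends to \(\varphi\in L^2(K_v,dx)\) as
  an identity of \(L^2\)-functions on \(\{\RE\nu=1/2\}\).  We
  differentiate~\eqref{eq:local_functional} for \(\varphi=f_v\) and
  then use it for \(\varphi=h\):
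  \[
  \gamma_v'(\nu)Z_vf_v(\nu)+\gamma_v(\nu)Z_v(lf_v)(\nu)
  =-Z_v(l\,\Fourier f_v)(\nu^*)=-\gamma_v(\nu)Z_vh(\nu).
  \]
  Hence \(Z_vf_v\cdot\gamma_v'/\gamma_v=-Z_v(lf_v+h)\).  This is
  integrable and \(lf_v+h\) is continuous, so the inversion formula
  holds at \(x=1\).  It gives \(-h(1)=W_v(f,\psi_v)\).
\end{proof}

\begin{theorem}\label{the:Weil}
  We have \(\chi_\pi(f)=W(f)\) for all \(f\in\Test(\ICL)\).
\end{theorem}

\begin{proof}
  Let \(\ell_v=L_v'/L_v\).  In~\eqref{eq:character}, insert the Euler
  product on the line \(\RE\omega=2\), and~\eqref{eq:functional}
  followed by the Euler product on the line \(\RE\omega=-1\).  The sums
  over the finite places converge absolutely and uniformly, so that
  \[
  \chi_\pi(f)=\sum_v\biggl(
  -\int_{(2)}\hat f(\omega)\ell_v(\omega)\,d\omega
  +\int_{(-1)}\hat f(\omega)
  \Bigl(\frac{\varepsilon_v'}{\varepsilon_v}(\omega)
  -\ell_v(\omega^*)\Bigr)\,d\omega\biggr).
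  \]
  In each summand we may move both lines to \(\RE\omega=1/2\) without
  meeting a pole.  There the integrands add up to
  \(\hat f\,\gamma_v'/\gamma_v\) by~\eqref{eq:local_functional}, and
  Lemma~\ref{lem:local_term} applies.
\end{proof}

\subsection{Global function fields}\label{sec:function_fields}

Now let~\(K\) be a function field of genus~\(g\) with field of
constants~\(\mathbb F_q\).  As in~\cite{Meyer}, one takes
\(\Hilm_-=\Test(\ICL)\) and \(D_K=q^{2g-2}\).  The spaces \(\Hilm_\pm\)
and~\(\Hilm^0_\pm\) have countable dimension and are treated
algebraically; smooth and summable then means admissible.  The theorem
holds in this case as well, and no estimates are needed.

Choose \(u\in\ICL\) with \(\abs u=q\) and let~\(\chi\) run through the
characters with \(\chi(u)=1\).  Only finitely many of them restrict
to~\(\eta\).  We have \(\Omega_\chi=\C/(2\pi\ima/\ln q)\Z\).  If
\(\ICL^1\) has volume \(\ln q\) and \(\int_{(c)}\) is taken over one
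period, then~\eqref{eq:inversion} remains true.  The transform
identifies \(E_\chi\Hilm_-\) with \(R=\C[q^s,q^{-s}]\).  Tate's theory
applies, and \(L\) is a rational function of~\(q^s\)
(\cite[Chapter~VII]{Weil:basic}); write \(L=A/B\) on~\(\Omega_\chi\)
with coprime \(A,B\in R\).

As in Section~\ref{sec:coinvariants}, the translates
of~\(\Phi_{\mathrm f}\) span \(\Sch(\Adel)\).  Hence the vectors
\(\lambda_u^k\xi_\chi\), \(k\in\Z\), span \(E_\chi\Hilm_+\).  Their
zeta integrals \(q^{ks}L\) are linearly independent.  So~\(i_+\) is
injective and maps \(E_\chi\Hilm_+\) onto \(RL\).  Since
\(R+RL=B^{-1}R\), we get
\[
E_\chi\Hilm^0_+\cong R/BR,\qquad E_\chi\Hilm^0_-\cong R/AR.
\]
These spaces are finite dimensional, and~\(u\) acts on them by~\(q^s\).
Thus~\(\pi\) is admissible, \(\mult(\omega,\pi)=\ord(\omega,L)\), and
\(\chi_\pi(f)\) is the finite sum \(\sum\ord(\omega,L)\hat f(\omega)\).
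The Residue Theorem turns this sum into~\eqref{eq:character}.
Section~\ref{sec:Weil} now applies without change, for any non-trivial
character~\(\psi\) of \(\Adel/K\), and gives \(\chi_\pi=W\).

\begin{thebibliography}{99}

\bibitem{Burnol}
J.-F. Burnol, \emph{Sur les formules explicites I: analyse invariante},
C. R. Acad. Sci. Paris S\'er.~I \textbf{331} (2000), 423--428.

\bibitem{Connes}
A. Connes, \emph{Trace formula in noncommutative geometry and the zeros
of the Riemann zeta function}, Selecta Math. (N.S.) \textbf{5} (1999),
29--106.

\bibitem{CCM}
A. Connes, C. Consani and M. Marcolli, \emph{The Weil proof and the
geometry of the adeles class space}, arXiv:math/0703392.

\bibitem{CM}
A. Connes and M. Marcolli, \emph{Noncommutative geometry, quantum
fields and motives}, Amer. Math. Soc. Colloq. Publ. 55, 2008.

\bibitem{GLWX}
L. Ge, X.-J. Li, D. Wu and B. Xue, \emph{Eigenvalues of a differential
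operator and zeros of the Riemann \(\zeta\)-function}, Anal. Theory
Appl. \textbf{36} (2020), 283--294.

\bibitem{Grothendieck}
A. Grothendieck, \emph{Produits tensoriels topologiques et espaces
nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{Haran}
S. Haran, \emph{Riesz potentials and explicit sums in arithmetic},
Invent. Math. \textbf{101} (1990), 697--703.

\bibitem{Hermite}
C. Hermite, \emph{Sur la formule d'interpolation de Lagrange},
J. Reine Angew. Math. \textbf{84} (1878), 70--79.

\bibitem{Li}
X.-J. Li, \emph{On spectral theory of the Riemann zeta function},
Sci. China Math. \textbf{62} (2019), 2317--2330.

\bibitem{Meyer}
R. Meyer, \emph{On a representation of the idele class group related to
primes and zeros of \(L\)-functions}, Duke Math. J. \textbf{127}
(2005), 519--595; arXiv:math/0311468.

\bibitem{Meyer:zeta}
R. Meyer, \emph{A spectral interpretation for the zeros of the Riemann
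zeta function}, arXiv:math/0412277.

\bibitem{Sakellaridis}
Y. Sakellaridis, \emph{Transfer operators and Hankel transforms between
relative trace formulas, I: character theory}, arXiv:1804.02383.

\bibitem{Tate:thesis}
J. Tate, \emph{Fourier analysis in number fields and Hecke's
zeta-functions}, Algebraic Number Theory (Brighton, 1965), Academic
Press, 1967, pp. 305--347.

\bibitem{Tate:background}
J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math.
33, Part~2, Amer. Math. Soc., 1979, pp. 3--26.

\bibitem{Titchmarsh}
E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd
ed., Oxford University Press, 1986.

\bibitem{Weil:explicit}
A. Weil, \emph{Sur les ``formules explicites'' de la th\'eorie des
nombres premiers}, Comm. S\'em. Math. Univ. Lund (1952), 252--265.

\bibitem{Weil:basic}
A. Weil, \emph{Basic number theory}, 3rd ed., Springer, 1974.

\end{thebibliography}

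\end{document}
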